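# Control Capacity of Vector Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranade and Sahai showed that a scalar system with a random actuation gain is stabilizable in the $\eta$-th moment when the logarithm of its eigenvalue is below a control capacity $C_\eta$, and not when it is above. We treat single-input systems of any dimension. Let $h$ be the sum of the log-moduli of the unstable eigenvalues. For $0\le\eta<\infty$, the system is stabilizable if $h<\min(C_\eta,C_2)$ and only if $h\le\max(C_\eta,C_2)$. Both constants are optimal for every gain distribution of finite capacity. When they differ, the threshold is $C_\eta$ only for a scalar system with a pure delay. For typical high-dimensional systems it approaches $C_2$, whatever finite $\eta$ is chosen. In the zero-error sense, the threshold is $C_\infty$ for every system.

## I. Introduction

The data-rate theorem decides stabilizability by comparing two numbers: the rate of a channel, and the growth rate
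$$h(A)=\sum_{|\lambda|>1}\log|\lambda|$$
of a plant, where the sum is over the eigenvalues of $A$ with multiplicity. Control capacity [1] supplies the first number when the bottleneck is an unreliable actuator that cannot be coded against. Its operational meaning was established for scalar plants.

It is natural to conjecture that a vector plant is stabilizable when $h(A)$ is below the control capacity, and not when it is above. This is known for the second moment. We prove it in the zero-error sense, disprove it for every other moment, and find the best statement that replaces it.

### A. Main results

We study the system in $\mathbb R^m$
$$X[n+1]=AX[n]+B[n]U[n]\,b+W[n],\qquad Y[n]=X[n]+V[n].\tag{1}$$
The scalar gains $B[n]$ are i.i.d. copies of $B$, and the scalar control $U[n]$ is any function of $Y[0],\dots,Y[n]$. The control capacity of [1] is
$$C_\eta=\sup_{d\in\mathbb R}\,-\log\|1+dB\|_\eta,\qquad 0\le\eta\le\infty.$$
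Here $C_0$ is the Shannon control capacity and $C_\infty$ is the zero-error control capacity.

Our first result (Theorem III.1) is that, for $\eta<\infty$, the system is stabilizable in the $\eta$-th moment
$$\text{if}\quad h(A)<\min(C_\eta,C_2),\qquad\text{and only if}\quad h(A)\le\max(C_\eta,C_2).\tag{2}$$
An unstable system is stabilizable in the zero-error sense exactly when $h(A)<C_\infty$. The converses apply to all causal controllers, and linear feedback suffices for achievability.

The next two results describe the ends of the interval in (2). When $C_\eta\ne C_2$, the threshold sits at $C_\eta$ only for the characteristic polynomials $s^m\pm a$ (Theorem IV.1). So the conjecture already fails in dimension two.

The threshold approaches $C_2$ when the all-pass filter built from the unstable eigenvalues has a spread-out impulse response (Theorem V.1). This is typical in high dimension (Lemma V.3). Consequently, neither constant in (2) can be improved (Corollary V.4).

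For example, suppose controls are dropped with probability $p$, so that $C_\eta=\eta^{-1}\log(1/p)$. Put $M=e^{h(A)}$. The scalar threshold is $pM^\eta=1$. For typical large plants, the threshold approaches $pM^2=1$ for every fixed $0<\eta<\infty$.

We do not find a closed-form threshold for an individual plant between the two extremes. We also do not settle equality in (2) in general.

### B. Previous work

*1) Second moments.* The scalar second-moment threshold goes back to Athans, Ku and Gershwin [2]. The single-input criterion $h(A)<C_2$ is due to Elia [3]; see Schenato et al. [4] for packet drops. Thus the case $\eta=2$ of Theorem III.1 is known. The halves of (2) that involve $C_2$ follow from it by monotonicity.

Arya, Chiu and Ranade [5] study a different vector extension of control capacity, with random actuation directions. Cheng and Chen [6] treat sampled vector systems. Both papers concern second moments.

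*2) Bounded gains.* Elia and Mitter [7] and Fu and Xie [8] found the largest sector uncertainty compatible with a quadratic Lyapunov function. This gives zero-error achievability. Our converse assumes no Lyapunov function.

Xiao, Xie and Qiu [9] and Qiu, Gu and Chen [10] obtained sum-capacity theorems for several inputs, in the mean-square and norm-bounded settings. Section VII follows their use of Wonham's decomposition.

*3) Other moments.* The exact thresholds of [1], and the recent ones of Wen et al. [11] for Brownian feedback, are for scalar systems. Sahai and Mitter [12] consider general moments for vector plants, with an encoder and decoder around the channel. We know of no earlier sharp bounds for (1) with $m>1$ and $\eta\notin\{2,\infty\}$.

*4) Tools.* Our coordinates are the classical ones of minimum-energy control, in which unstable poles are reflected into the unit disc [7], [13]. The function $\varphi$ in Section V is a truncation of the variance-optimal signed martingale density of mathematical finance [14].

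### C. Outline

Section II sets up the problem, and Section III proves the general bounds. Sections IV and V treat the two ends of the interval. These sections work without additive noise, which is restored in Section VI. Section VII considers several actuators.

## II. Problem setup and definitions

Logarithms are natural, and $|\cdot|$ is the Euclidean norm. For $0<\eta<\infty$, put $\|Z\|_\eta=(\mathbb E|Z|^\eta)^{1/\eta}$. Let $\|Z\|_\infty$ be the essential supremum of $|Z|$. Put $\|Z\|_0=\exp\mathbb E\log|Z|$, read as $\infty$ if $\mathbb E\log^+|Z|=\infty$. These quantities are nondecreasing in $\eta$. One-step conditional bounds on them can be iterated by the tower property.

We assume that $B$ is not almost surely constant and that $\|B\|_\eta<\infty$. When $\eta=0$, we assume some positive moment of $B$ is finite. No density is required. If $B$ has mean $\mu$ and variance $\sigma^2$, then $C_2=\frac12\log(1+\mu^2/\sigma^2)$. If $\mathbb EB^2=\infty$, then $C_2=0$.

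The noises $W$ and $V$ are centered i.i.d. sequences, independent of each other and of the gains. They have all moments finite, and are bounded when $\eta=\infty$. We assume $W[n]$ has a density. The initial state is fixed.

**Definition II.1.** System (1) is *$\eta$-stabilizable* if some controller makes $\limsup_n\|X[n]\|_\eta$ finite. For $\eta=0$, we require instead that $\limsup_n\mathbb E\log(1+|X[n]|)$ be finite.

When $W[n]$ has a bounded density, the last condition is equivalent to the logarithmic stability of [1].

**Definition II.2.** A *plant* is a pair $(A,b)$ whose uncontrollable eigenvalues lie in the open unit disc. It is *expanding* if all eigenvalues have modulus greater than one. Its *unstable part* is the pair induced on the quotient by the invariant subspace of the eigenvalues with $|\lambda|\le1$.

For an expanding plant, consider the noiseless system $X[n+1]=AX[n]+B[n]U[n]b$. We use two properties, with constants independent of $n$ and $X[0]$:

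- $(\mathrm S_\eta)$: some linear state feedback gives $\|X[n]\|_\eta\le K|X[0]|$.
- $(\mathrm N_\eta)$: every control that depends only on past gains gives $\|X[n]\|_\eta\ge |X[0]|/K$.

The following lemma is proved in Section VI.

**Lemma II.1.** *Let $(A,b)$ be a plant.*

*(a) Let $\eta>0$ and $\rho>1$. If $(\rho A,b)$ is a plant whose unstable part satisfies $(\mathrm S_\eta)$, then (1) is $\eta$-stabilizable by linear feedback.*

*(b) Let $0<\rho<1$. If the unstable part of $(\rho A,b)$ is nontrivial and satisfies $(\mathrm N_\eta)$, then (1) is not $\eta$-stabilizable.*

We also use two elementary facts. The first is Minkowski's inequality and its reverse. For a constant $t\ge0$ and a random variable $Z\ge0$,
$$\|t+Z\|_p\le t+\|Z\|_p\quad(p\ge1),\qquad \|t+Z\|_p\ge t+\|Z\|_p\quad(0\le p\le1).\tag{3}$$
Equality holds for $p\in\{1,\infty\}$. For other $p$, if $t>0$ and $0<\|Z\|_p<\infty$, equality forces $Z$ to be constant.

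Second, there are $R,p_0,c_0>0$ such that
$$\mathbb P(|B|\le R)\ge p_0,\qquad \mathbb P(|y+Bu|\ge c_0|y|)\ge p_0\quad\text{for all }y,u.\tag{4}$$
To see this, choose two intervals in $[-R,R]$ at distance $\Delta>0$, each of probability at least $p_0$. If $|d|\le1/(2R)$, then $|1+dB|\ge1/2$ on both. Otherwise $|1+dB|\ge\Delta/(4R)$ on at least one. In particular, $C_\eta<\infty$ for $\eta>0$.

## III. Bounds for every plant

We first state the general bounds. They follow from a change of coordinates that concentrates all the growth of the plant in one direction.

**Theorem III.1.** *For $0\le\eta<\infty$, system (1) is $\eta$-stabilizable if $h(A)<\min(C_\eta,C_2)$, and only if $h(A)\le\max(C_\eta,C_2)$. For $\eta\in\{2,\infty\}$ and $h(A)>0$, it is $\eta$-stabilizable if and only if $h(A)<C_\eta$.*

**Lemma III.2.** *Let $(A,b)$ be expanding, and put $a=e^{h(A)}$. After changing coordinates and rescaling the control, there are an orthogonal matrix $O$ and a unit vector $q$ such that a noiseless step is*
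$$x'=Ox_\perp+wf,\qquad w=a(y+Bu),\tag{5}$$
*where $y=\langle q,x\rangle$, $x_\perp=x-yq$ and $f=Oq$.*

*Proof.* By controllability, $G=\sum_{k\ge1}A^{-k}bb^T(A^{-k})^T$ is positive definite. It satisfies $AGA^T=G+bb^T$. Choose coordinates with $G=I$. Then $AA^T=I+bb^T$, so $a^2=1+|b|^2$. With $f=b/|b|$, the polar decomposition is $A=(I+(a-1)ff^T)O$. Put $q=O^Tf$ and rescale $u$ by $|b|/a$. ∎

*Proof of Theorem III.1.* In (5), we have $|x'|^2=|x_\perp|^2+w^2$. Applying (3) with $p=\eta/2$ gives
$$\|x'\|_\eta^2\le|x_\perp|^2+\|w\|_\eta^2\qquad(\eta\ge2),\tag{6}$$
$$\|x'\|_\eta^2\ge|x_\perp|^2+\|w\|_\eta^2\qquad(\eta\le2\text{ or }\eta=\infty).\tag{7}$$

**Achievability:** Let $\eta\ge2$ and $\log a<C_\eta$. Choose $d$ with $a\|1+dB\|_\eta\le1$, and set $u=dy$. By (6), $\|x'\|_\eta\le|x|$, which gives $(\mathrm S_\eta)$. If $h(A)<C_\eta$, this applies to the unstable part of $\rho A$ for $\rho$ slightly above one. Lemma II.1(a) then gives stabilizability. For $\eta<2$, use the second-moment controller.

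**Converse:** Let $\eta\le2$ or $\eta=\infty$, and let $\log a\ge C_\eta$. Every control satisfies $\|w\|_\eta\ge ae^{-C_\eta}|y|\ge|y|$. By (7), $\|x'\|_\eta\ge|x|$, which gives $(\mathrm N_\eta)$. Lemma II.1(b) therefore excludes $h(A)>C_\eta$. For $\eta>2$, stabilizability implies second-moment stabilizability.

Finally, let $\eta\in\{2,\infty\}$ and $h(A)=C_\eta>0$. Write $X_u,W_u$ for the state and noise of the unstable part. For every fixed $v$,
$$\|v+W_u\|_\eta^2\ge|v|^2+\mathbb E|W_u|^2.$$
Together with (7), this gives $\|X_u[n]\|_\eta^2\ge n\,\mathbb E|W_u|^2$, which is unbounded. ∎

**Remark III.1.** Suppose $\eta\ne2$ and $C_\eta=C_2>0$. A minimizing $d$ for the larger exponent makes two different norms of $1+dB$ equal. Then $|1+dB|$ is constant, so $B$ takes only two values. For every other distribution, the two capacities differ unless both vanish.

## IV. Plants with the scalar threshold

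We now determine when $C_\eta$ is the true threshold. Call an expanding plant a *delay plant* if its characteristic polynomial is $s^m\pm a$. Scalar expanding plants are the case $m=1$.

**Theorem IV.1.** *Let $0\le\eta<\infty$.*

*(a) A delay plant is $\eta$-stabilizable if $h(A)<C_\eta$, and only if $h(A)\le C_\eta$.*

*(b) Suppose $C_\eta\neq C_2$. Let $(A,b)$ be any other expanding plant with $h(A)=C_\eta$. For every $\rho$ in some neighborhood of $1$, the plant $(\rho A,b)$ is $\eta$-stabilizable if $\eta>2$, and is not $\eta$-stabilizable if $\eta<2$.*

Part (b) comes from strictness in (3). Call a step of (5) with $x\neq0$ *$\delta$-mixed* if
$$|x_\perp|\ge\delta|x|\qquad\text{and}\qquad|y|+|u|\ge\delta|x|.$$
The next lemma shows that such steps cannot be avoided.

**Lemma IV.2.** *For an expanding plant that is not a delay plant, there is $\delta>0$ with the following property. For every strategy and every unit initial state, with probability at least $\delta$, some step $n<2m$ is $\delta$-mixed and has $|X[n]|\ge\delta$.*

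*Proof.* Since $A=O+(a-1)fq^T$, the pair $(O,f)$ is controllable. Any $m$ consecutive vectors $O^jq$ therefore form a basis. Hence, for some $c_1>0$,
$$\max_{0\le j<m}|\langle q,O^jx\rangle|\ge c_1|x|.\tag{8}$$

Let $\ell\ge1$ be least with $\langle q,O^\ell q\rangle\ne0$. By (8), $\ell\le m$. If $O^\ell q=\pm q$, then $q,\dots,O^{\ell-1}q$ is an orthonormal basis of an invariant subspace. In that case $\ell=m$ and $A^mq=\pm aq$, so the plant is a delay plant. Thus
$$0<|\langle q,O^\ell q\rangle|<1.\tag{9}$$

Take $\delta$ small. A step that is not mixed is either *idle*, meaning $|y|+|u|<\delta|x|$, or *aligned*, meaning $|x_\perp|<\delta|x|$. Call an idle step successful if $|B|\le R$. Call an aligned step successful if $|y+Bu|\ge c_0|y|$. By (4), each has conditional probability at least $p_0$.

After a successful step, $|x'|\ge c_2|x|$ for a constant $c_2\in(0,1)$. The direction of $x'$ is within a constant times $\delta$ of $Ox/|x|$ in the idle case, and of $\pm f$ in the aligned case.

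With probability at least $p_0^{2m}$, all steps before the first mixed step, and before time $2m$, are successful. Suppose that on this event none of the first $2m$ steps is mixed.

By (8), the first $m$ steps cannot all be idle, so some step $n_0<m$ is aligned. Inductively, for $1\le j\le\ell$, the direction at time $n_0+j$ is within a constant times $\delta$ of $\pm O^jq$. Indeed, for $j<\ell$ this direction is nearly orthogonal to $q$, so that step must be idle. By (9), step $n_0+\ell<2m$ is neither idle nor aligned, a contradiction.

Finally, decrease $\delta$ below $p_0^{2m}$ and $c_2^{2m}$. ∎

*Proof of Theorem IV.1.* (a) A controllable single-input pair is determined up to coordinates by its characteristic polynomial. So we may take
$$x'=\bigl(x_2,\dots,x_m,\pm a(x_1+Bu)\bigr).$$
For $\eta>0$, the expected change in $\sum_i|x_i|^\eta$ is $a^\eta\mathbb E|x_1+Bu|^\eta-|x_1|^\eta$. This gives $(\mathrm S_\eta)$ when $\log a<C_\eta$, and $(\mathrm N_\eta)$ when $\log a\ge C_\eta$. Small rescalings of a delay plant are delay plants, so Lemma II.1 applies.

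For $\eta=0$, necessity is in Theorem III.1. For sufficiency, $\|1+dB\|_{\eta'}\to\|1+dB\|_0$ as $\eta'\downarrow0$ for each $d$. Hence $h(A)<C_0$ implies $h(A)<C_{\eta'}$ for some $\eta'>0$.

(b) **The case $\eta>2$:** Let $d$ minimize $\|1+dB\|_\eta$, and use $u=dy$. The variable $|1+dB|$ is not constant. Otherwise the first-order condition for $d$ would reduce to $\mathbb E[B(1+dB)]=0$. Then $d$ would also minimize the second moment, giving $C_2=C_\eta$.

Thus $\|x'\|_\eta\le|x|$ always, and the inequality is strict when $y$ and $x_\perp$ are both nonzero. By compactness, $\|x'\|_\eta\le(1-\gamma)|x|$ on $\delta$-mixed steps, for some $\gamma>0$.

Sum the increments of $\mathbb E|X[n]|^\eta$ and use Lemma IV.2. This gives $\|X[2m]\|_\eta\le(1-\gamma')|X[0]|$ for some $\gamma'>0$. Hence $\rho_1A$ satisfies $(\mathrm S_\eta)$ for some $\rho_1>1$, and Lemma II.1(a) applies to all $\rho$ near $1$.

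**The case $\eta<2$:** Now $\|x'\|_\eta\ge|x|$ for every control. We claim this is strict on mixed steps. If $y=0$, it is strict because $u\ne0$. If $y\ne0$, equality would force $a|1+(u/y)B|=1$ almost surely. That would give $C_2\ge\log a=C_\eta$, whereas $C_2<C_\eta$.

On $\delta$-mixed pairs with $|x|=1$, we have $|x'|\ge\delta$. By Fatou's lemma, $\|x'\|_\eta$ is lower semicontinuous there and tends to infinity with $|u|$. Its minimum is therefore greater than one.

Sum the increments of $\mathbb E|X[n]|^\eta$, or of $\mathbb E\log|X[n]|$ when $\eta=0$. Lemma IV.2 gives $\|X[2m]\|_\eta\ge(1+\gamma')|X[0]|$ for every strategy. Hence $\rho_1A$ satisfies $(\mathrm N_\eta)$ for some $\rho_1<1$, and Lemma II.1(b) finishes the proof. ∎

**Example IV.3.** Let controls be dropped with probability $6^{-4}$, so that $C_4=\log6$. Take $b=(1,1)^T$ and $\rho$ slightly above one. Then $\rho\,\mathrm{diag}(2,3)$ is fourth-moment stabilizable, while $\rho\,\mathrm{diag}(\sqrt6,-\sqrt6)$ is not. The two plants have the same growth rate.

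## V. Plants with the second-moment threshold

A delay plant keeps the effect of each random gain in a single coordinate. We now consider the opposite situation. Define
$$\Theta_A(s)=\prod_{|\lambda|>1}\frac{1-\lambda s}{|\lambda|(1-s/\bar\lambda)}=e^{-h(A)}+\sum_{k\ge1}\theta_ks^k,\qquad \kappa(A)=\max_{k\ge1}|\theta_k|.$$
The coefficients are real, and $|\Theta_A|=1$ on the unit circle. Thus $\sum_{k\ge1}\theta_k^2=1-e^{-2h(A)}$. For a given growth rate, a small $\kappa(A)$ means that this energy is spread over many lags.

As $\rho\to1$, $\Theta_{\rho A}\to\Theta_A$ boundedly almost everywhere on the circle. Hence $\kappa(\rho A)\to\kappa(A)$.

**Theorem V.1.** *Let $0\le\eta<\infty$, and assume $C_\eta<\infty$, which is automatic for $\eta>0$. For every $\epsilon>0$ there is $\kappa_0>0$, depending only on $\epsilon$, $\eta$ and the law of $B$, such that every plant with $\kappa(A)<\kappa_0$ is*

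- *$\eta$-stabilizable if $h(A)<C_2-\epsilon$;*
- *not $\eta$-stabilizable if $h(A)>C_2+\epsilon$.*

Both directions use the reflected dynamics. For an expanding plant in the coordinates of Lemma III.2, put
$$F=(A^{-1})^T=O\bigl(I+(a^{-1}-1)qq^T\bigr),\qquad c=1-a^{-2},$$
$$t_k(z)=\langle q,F^kz\rangle,\qquad g_k=t_k(f)\qquad(k\ge0).$$
We write $|\cdot|_p$ for the $\ell^p$ norm of a sequence.

**Lemma V.2.** *We have $|t(z)|_2^2=|z|^2/c$ and $\theta_{k+1}=-cg_k$. Consequently, for $p>2$,*
$$|g|_p^p\le c^{1-p}\kappa(A)^{p-2}.\tag{10}$$

*Proof.* The first identity follows by telescoping $|Fz|^2=|z|^2-c\,t_0(z)^2$, since $F^k\to0$. Next, $A=F+ac\,fq^T$. The matrix determinant lemma gives
$$a\Theta_A(s)=\frac{\det(I-sA)}{\det(I-sF)}=1-ac\sum_{k\ge0}g_ks^{k+1}.$$
Finally, $|g|_p^p\le|g|_\infty^{p-2}|g|_2^2$. ∎

*Proof of Theorem V.1.*

**Achievability:** By Theorem III.1, we may assume $\eta>2$ and $C_\eta\le h(A)<C_2-\epsilon$. Then $\mu\neq0$, so $C_\eta>0$. By Lemma II.1 and continuity, it suffices to prove $(\mathrm S_\eta)$ for expanding plants with small $\kappa$ and
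$$\log a\in J=[C_\eta,\ C_2-\epsilon].$$
All constants below are uniform over $J$ and independent of the dimension.

Use $u=dy$, with $d$ chosen so that $\Phi=a(1+dB)$ has mean $1/a$. Since $a^2<1+\mu^2/\sigma^2$,
$$\mathbb E\Phi^2=a^{-2}+(a-a^{-1})^2\sigma^2/\mu^2<1.$$
With $\xi=\Phi-1/a$, the closed loop is $x'=Fx+\xi yf$. It satisfies $|x'|^2=|x|^2+(\Phi^2-1)y^2$.

Consider $\psi(\tau)=\mathbb E(1+\tau(\Phi^2-1))^{\eta/2}$ on $[0,1]$. Its derivative is jointly continuous in $(\tau,a)$ and negative at $\tau=0$. So there are $\gamma,\Lambda>0$ such that
$$\psi(\tau)\le1-\gamma\tau+\Lambda\tau^{\eta/2}\qquad(0\le\tau\le1).$$
For $|x|=1$, this says
$$\mathbb E|x'|^\eta\le1-\gamma y^2+\Lambda|y|^\eta.\tag{11}$$

We cancel the last term with the Lyapunov function
$$H(x)=|x|^\eta+\Lambda|t(x)|_\eta^\eta.$$
We have $t_0(x)=y$ and $t_k(x')=t_{k+1}(x)+\xi yg_k$. Apply to each $k$ the Taylor bound
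$$|r+v|^\eta\le|r|^\eta+\eta|r|^{\eta-2}rv+K_\eta\bigl(|r|^{\eta-2}v^2+|v|^\eta\bigr).$$
The linear terms have mean zero. By Hölder's inequality,
$$\sum_k|t_{k+1}(x)|^{\eta-2}g_k^2\le|t(x)|_\eta^{\eta-2}|g|_\eta^2.$$
Both $|t(x)|_\eta$ and $|g|_\eta$ are at most $c^{-1/2}$, and $|y|\le1$. Therefore
$$\mathbb E|t(x')|_\eta^\eta\le|t(x)|_\eta^\eta-|y|^\eta+K'|g|_\eta^2y^2.$$
Combining this with (11),
$$\mathbb EH(x')\le H(x)-\bigl(\gamma-\Lambda K'|g|_\eta^2\bigr)y^2.$$
By (10), the right side is at most $H(x)$ when $\kappa$ is small. Since $H$ is $\eta$-homogeneous and comparable to $|x|^\eta$, property $(\mathrm S_\eta)$ follows.

**Converse:** By Theorem III.1, we may assume $\eta<2$. By Lemma II.1 and continuity, it suffices to prove $(\mathrm N_\eta)$ for expanding plants with $\log a>C_2+\epsilon$ and small $\kappa$.

We construct a norm $|\cdot|_*$ such that, for every $x$ and $u$,
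$$\bigl\|\,|x'|_*\bigr\|_\eta\ge|x|_*.\tag{12}$$
The idea is to measure the state only with linear functionals that depend weakly on any single control action.

*Step 1: a weight that removes the control.* For large $T$, let $\pi_T=\mathbb P(|B|\le T)$. Let $\mu_T,\sigma_T^2$ be the conditional mean and variance of $B$ on this event. Define
$$\varphi=\frac{\mathbf 1_{\{|B|\le T\}}}{\pi_T}\left(1-\frac{\mu_T(B-\mu_T)}{\sigma_T^2}\right).$$
Then
$$\mathbb E\varphi=1,\qquad\mathbb E[B\varphi]=0,\qquad\mathbb E\varphi^2=\frac{1+\mu_T^2/\sigma_T^2}{\pi_T}.$$

As $T\to\infty$, the last quantity tends to $e^{2C_2}$. This includes the case $\mathbb EB^2=\infty$. There $\mu_T^2/\sigma_T^2\to0$, as one sees by splitting $B$ at a large fixed level and applying Cauchy–Schwarz above that level.

Fix $T$ and $\gamma\in(0,1/2)$ so that $\mathbb E\varphi^2\le(1-2\gamma)a^2$ whenever $\log a>C_2+\epsilon$. Let $M$ bound both $|\varphi-1|$ and $|B\varphi|$.

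*Step 2: the norm.* Choose $\tau_0>0$ with $M^2\tau_0^2\le\gamma/2$, and put
$$\alpha=\inf_{|y|+|u|\ge\tau_0}\tfrac12\,\mathbb E\log\bigl(1+(y+Bu)^2\bigr).$$
By scaling, it suffices to take the infimum over $|y|+|u|=\tau_0$. Since $B$ is not constant, compactness and Fatou's lemma give $\alpha>0$.

Put $y_0=\sqrt2\,e^{C_\eta}$. Choose $L>y_0$ with $\log(1-y_0/L)\ge-\alpha/2$. None of these choices depends on the plant. By (10), for small $\kappa$ the number $\delta=L|g|_4$ satisfies
$$3\delta^2\le\gamma,\qquad5\delta\le\alpha.$$
In particular, $\delta\le1$. Define
$$N(z)^2=|z|^2+L^2|t(z)|_4^2,\qquad |x|_*=\max_{N(z)\le1}\langle x,z\rangle.$$

By homogeneity, assume $|x|_*=1$. Choose $z$ with $N(z)=\langle x,z\rangle=1$. Then $\zeta=\langle q,z\rangle$ satisfies $|\zeta|\le1/L$.

For real $\omega$, let $z_\omega=O(z-\zeta q)+\omega f$. Directly from (5),
$$\langle x',z_\omega\rangle=1-y\zeta+w\omega,\qquad |z_\omega|^2=|z|^2-\zeta^2+\omega^2,\tag{13}$$
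$$t_k(z_\omega)=t_{k+1}(z)+(\omega-\zeta/a)g_k.\tag{14}$$
We use $|x'|_*\ge\langle x',z_\omega\rangle/N(z_\omega)$, where $\omega$ may depend on $B$. The next three steps cover all pairs $(y,u)$.

*Step 3: the case $|y|+|u|\le\tau_0$.* Take $\omega=\zeta\varphi/a$. Then $\langle x',z_\omega\rangle=1+D$, where
$$D=\zeta\bigl(y(\varphi-1)+uB\varphi\bigr),\qquad\mathbb ED=0,\qquad|D|\le M\tau_0|\zeta|\le\tfrac12.$$
Since $\log(1+D)\ge D-D^2$, we get $\mathbb E\log(1+D)\ge-\gamma\zeta^2/2$.

For $r,v\in\ell^4$, differentiation shows that $\tau\mapsto|r+\tau v|_4^2$ has second derivative at most $6|v|_4^2$. The variable $\omega-\zeta/a$ is centered, with variance at most $\zeta^2$. So (14) gives
$$\mathbb E|t(z_\omega)|_4^2\le|t(z)|_4^2+3\zeta^2|g|_4^2.$$
Also $\mathbb E\omega^2\le(1-2\gamma)\zeta^2$. Hence
$$\mathbb EN(z_\omega)^2\le1-2\gamma\zeta^2+3\delta^2\zeta^2\le1-\gamma\zeta^2.$$
Jensen's inequality gives $\mathbb E\log N(z_\omega)\le-\gamma\zeta^2/2$. Thus $\mathbb E\log|x'|_*\ge0$, which implies (12).

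*Step 4: the case $|y|+|u|>\tau_0$ and $|y|\le y_0$.* Take $\omega=w$. By (13),
$$\langle x',z_w\rangle\ge(1-y_0/L)(1+w^2).$$
By (14), $L|t(z_w)|_4\le L|t(z)|_4+\delta(1+|w|)$. Since $L|t(z)|_4\le1$ and $\delta\le1$,
$$N(z_w)^2\le1+w^2+2\delta(1+|w|)+\delta^2(1+|w|)^2\le(1+5\delta)(1+w^2).$$
Using $|w|\ge|y+Bu|$, we obtain
$$\mathbb E\log|x'|_*\ge\log(1-y_0/L)-\tfrac52\delta+\alpha\ge0.$$

*Step 5: the case $|y|>y_0$.* We have $\langle x',f\rangle=w$ and $N(f)^2=1+\delta^2\le2$. Therefore
$$\bigl\|\,|x'|_*\bigr\|_\eta\ge\frac{\|w\|_\eta}{\sqrt2}\ge\frac{e^{-C_\eta}y_0}{\sqrt2}=1.$$

This proves (12). Iteration and equivalence of norms give $(\mathrm N_\eta)$. ∎

It remains to show that small $\kappa$ can occur at every growth rate. Random phases suffice.

**Lemma V.3.** *Fix $h>0$. For even $m$, let $A_m$ be a real matrix with eigenvalues $\exp(h/m\pm i\vartheta_j)$, $1\le j\le m/2$, where the $\vartheta_j$ are independent and uniform on $[0,2\pi]$. Then $h(A_m)=h$, and $\kappa(A_m)\to0$ in probability.*

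*Proof.* Put $r=e^{-h/m}$ and $\beta(s)=(r-s)/(1-rs)$. Then
$$\Theta(s):=\Theta_{A_m}(s)=\prod_j\beta(se^{i\vartheta_j})\,\beta(se^{-i\vartheta_j}).$$
Integrating over three independent uniform points of the unit circle gives
$$\kappa(A_m)^4\le\sum_{k\ge1}\theta_k^4=\int\prod_{l=1}^4\bigl(\Theta(s_l)-e^{-h}\bigr),\qquad s_4=(s_1s_2s_3)^{-1}.\tag{15}$$
For almost every triple, the eight points $s_l^{\pm1}$ are distinct. Fix such a triple.

The function $\chi(s)=1-\beta(s)=(1-r)(1+s)/(1-rs)$ has modulus at most $2$ on the circle. Its mean is $1-r$, and its mean modulus is $O(m^{-1}\log m)$. It is $O(1/m)$ outside any fixed neighborhood of $1$.

The eight functions $\vartheta\mapsto\chi(s_le^{\pm i\vartheta})$ peak at distinct points. A product of two or more of them therefore has mean $O(m^{-2}\log m)$. For each $S\subseteq\{1,2,3,4\}$, independence of the phases gives
$$\mathbb E\prod_{l\in S}\Theta(s_l)=\bigl(1-2|S|h/m+o(1/m)\bigr)^{m/2}\longrightarrow e^{-|S|h}.$$
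Expanding the integrand in (15), we see that its expectation tends to zero. The integrand is bounded by $16$, so dominated convergence gives $\mathbb E\kappa(A_m)^4\to0$. ∎

**Corollary V.4.** *Let $0\le\eta<\infty$ and $C_\eta<\infty$. For every $h$ strictly between $C_\eta$ and $C_2$, there are two plants with growth rate $h$ of which exactly one is $\eta$-stabilizable. Thus both constants in (2) are optimal.*

*Proof.* Take the scalar plant with eigenvalue $e^h$, and a matrix from Lemma V.3 with distinct eigenvalues and small $\kappa$. The latter has a vector $b$ that makes it controllable. Apply Theorems IV.1(a) and V.1. ∎

**Remark V.1.** The hypothesis $C_0<\infty$ cannot be dropped. Suppose $B$ has a nonzero atom. For any expanding plant, use the deadbeat feedback for that gain. A product of $m$ closed-loop matrices then vanishes with positive probability, so its operator norm has $\eta'$-th moment below one for small $\eta'>0$. By Lemma II.1(a), every plant is $0$-stabilizable.

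## VI. Additive system noise

We now justify the passage from noiseless expanding plants to system (1).

*Proof of Lemma II.1.* (a) Split the state according to whether $|\lambda|>1/\rho$ or $|\lambda|\le1/\rho$. Apply the feedback from $(\mathrm S_\eta)$ to the first component, scaled by $1/\rho$.

Without noise, that component decays as $\rho^{-n}$ in $\|\cdot\|_\eta$. The second component is an exponentially stable system with an exponentially decaying input. So, writing $k$ for the feedback vector, the closed-loop matrices $Q[n]=A+B[n]bk^T$ satisfy
$$\|Q[n-1]\cdots Q[0]x\|_\eta\le Kr^n|x|\qquad\text{for some }r<1.$$

Now use $U[n]=k^TY[n]$ in (1). The disturbance at time $j$ is $W[j]+B[j](k^TV[j])b$. It has finite $\eta$-norm and is independent of all later matrices. The triangle inequality for $\|\cdot\|_\eta^{\min(\eta,1)}$ bounds the state by a convergent geometric series.

(b) Pass to the quotient on which $|\lambda|>1/\rho$, keeping the same notation. Define
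$$Z[n]=\sum_{j\ge n}A^{n-j-1}W[j],\qquad\widetilde X[n]=X[n]+Z[n].$$
The sequence $Z[n]$ is stationary, has all moments finite, and is bounded when $\eta=\infty$. Since $Z[n+1]=AZ[n]-W[n]$,
$$\widetilde X[n+1]=A\widetilde X[n]+B[n]U[n]b.$$
Moreover, $\widetilde X[0]$ has a density, so it is almost surely nonzero.

Condition on the entire sequences $W$ and $V$. The gains remain i.i.d., and each control depends only on past gains. Applying $(\mathrm N_\eta)$ to $\rho^n\widetilde X[n]$ shows that the conditional $\eta$-norm of $\widetilde X[n]$ is at least $\rho^{-n}|\widetilde X[0]|/K$.

For $\eta>0$, it follows that $\|\widetilde X[n]\|_\eta\to\infty$. For $\eta=0$,
$$\mathbb E\log(1+|\widetilde X[n]|)\ge\mathbb E\log^+\bigl(\rho^{-n}|\widetilde X[0]|/K\bigr)\to\infty.$$
Subtracting the stationary sequence $Z[n]$ changes neither conclusion. ∎

## VII. Several actuators

This last section gives sum-capacity bounds. Replace the control term in (1) by $\sum_{i=1}^rB_i[n]U_i[n]b_i$. The gain sequences are independent, satisfy the assumptions of Section II, and have capacities $C^i_\eta$. Assume that the uncontrollable eigenvalues lie in the open unit disc.

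Let $E_0=\{0\}$, and let $E_i$ be the smallest $A$-invariant subspace containing $b_1,\dots,b_i$. Write $A_i$ for the map induced on $E_i/E_{i-1}$. This is Wonham's decomposition [15], and $\sum_ih(A_i)=h(A)$.

**Theorem VII.1.** *Let $0\le\eta\le\infty$. The system is $\eta$-stabilizable if $h(A_i)<C^i_{\max(\eta,2)}$ for every $i$. If it is $\eta$-stabilizable, then*
$$h(A)\le\sum_iC^i_p,$$
*where $p=\min(\eta,2)$ for finite $\eta$, and $p=\infty$ for $\eta=\infty$.*

*Proof.* **Achievability:** Let actuator $i$ apply the feedback of Theorem III.1 to block $i$. The closed loop is block triangular. Its diagonal products decay exponentially in the $\max(\eta,2)$-norm. Work from the last block to the first. Each block is driven by terms of bounded norm that are independent of later gains, so the summation in Lemma II.1(a) applies.

**Converse:** Assume the capacities are finite and $h(A)>\sum_iC_p^i$. Pass to the unstable part, and condition on the additive noises as in Section VI.

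For positive definite $P$, put $|x|_P^2=x^TPx$. Decompose $x$ along $b_i$ and its $P$-orthogonal complement. The argument for (7) gives, for every $u$,
$$\bigl\|\,|x+B_iub_i|_P\bigr\|_p\ge|x|_{P'}.$$
Here $P'$ multiplies the component along $b_i$ by $e^{-C_p^i}$. Thus $\det P'\ge e^{-2C^i_p}\det P$; if $b_i=0$, take $P'=P$.

Apply this to each actuator in turn, and then pull back by $A$. After $n$ steps, the conditional $p$-norm of $\widetilde X[n]$ is at least $|\widetilde X[0]|_{P_n}$, where $P_n$ is deterministic and
$$\det P_n\ge\exp\Bigl(2n\bigl(h(A)-\textstyle\sum_iC^i_p\bigr)\Bigr).$$
The largest eigenvalue of $P_n$ therefore tends to infinity. Since $\widetilde X[0]$ has a density, $|\widetilde X[0]|_{P_n}\to\infty$ in probability. The conclusion follows as in Lemma II.1(b). ∎
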